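\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremi}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pb}{\mathbb P^\beta}
\newcommand{\Eb}{\mathbb E^\beta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\HL}{\mathcal M}
\newcommand{\NT}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Green's formula for all continuous semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

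\begin{document}

\begin{abstract}
We prove that for every continuous semimartingale $X$ in the plane, the principal value of the integral of the winding number is almost surely the Stratonovich area. No ellipticity, regularity or Markov property is assumed, a drift of finite $p$-variation with $p<2$ is allowed, and one null set works for all time intervals and all smooth $1$-forms. We also show that $N$ times the area of the set of points with winding at least $N$ converges to $\frac1{2\pi}\int\sqrt{\det \mathrm d\langle X\rangle}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section*{Introduction}

Green's formula converts the integral of a $1$-form $\eta$ along a smooth planar loop $\gamma$ into an integral over the plane:
\begin{equation}\tag{G}\label{eq:green}
\oint_\gamma\eta=\int_{\R^2}\theta_\gamma\dd\eta ,
\end{equation}
where $\theta_\gamma(z)$ counts the turns of $\gamma$ around $z$. The right-hand side uses no derivative of $\gamma$ and no subdivision of time. One may therefore take it as a definition when $\gamma$ is irregular, and ask how much of stochastic integration is recovered in this way.

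For Brownian motion the answer is known. Spitzer \cite{spitzer} found the Cauchy law in the winding around one point, and Yor \cite{yor} studied Cauchy's formula for Brownian loops. Werner showed that the points with winding $N$ cover an area of order $N^{-2}$, so that $\theta_\gamma$ is not integrable \cite{werner}, and he proved a regularised form of \eqref{eq:green}, with convergence in probability \cite{werner2}. Write $(x)_N=\max(-N,\min(x,N))$. Sauzedde \cite{LAWA} proved that $\int(\theta_\gamma)_N$ converges almost surely to the L\'evy area, and that the average of $\theta_\gamma$ over a dense Poisson process is asymptotically Cauchy. He then treated general $1$-forms and Brownian bridges \cite{BWE,impurities}, and the Liouville area measure \cite{GMC}. For deterministic curves, see \cite{LAWA} in the Young regime, and Antonelli and Young \cite{AY} for $\frac12$-H\"older curves under a summability condition.

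The last section of \cite{LAWA} proposes to found stochastic integration on this principal value, for semimartingales and beyond. It also draws attention to the set of pairs $(\omega,t)$ at which the principal value exists. The Brownian proofs rest on scaling, on independent increments and on the exact law of the winding around a point. A general semimartingale offers none of these. Its covariance may be degenerate and discontinuous, and may depend on the whole past. It is not even obvious that its range has zero area. We show that \eqref{eq:green} holds nonetheless.

Let $\theta_{s,t}$ be the winding function of the loop made of $X_{|[s,t]}$ and the segment $[X_t,X_s]$.

\begin{theoremi}\label{th:green}
Let $X:[0,1]\to\R^2$ be a continuous semimartingale. Almost surely, the range of $X$ has zero Lebesgue measure and, for all $0\le s<t\le1$ and all smooth $1$-forms $\eta$,
\[
\lim_{N\to\infty}\int_{\R^2}(\theta_{s,t})_N\dd\eta=\int_s^t\eta\circ\mathrm dX+\int_{[X_t,X_s]}\eta .
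\]
\end{theoremi}

Taking $\eta=x^1\mathrm dx^2$, we get
\begin{equation}\tag{S}\label{eq:strato}
\int_s^tX^1\circ\mathrm dX^2=\lim_{N\to\infty}\int_{\R^2}(\theta_{s,t}(z))_N\dd z+\frac{X^1_s+X^1_t}2\,(X^2_t-X^2_s).
\end{equation}
Thus one deterministic formula, which sees only the oriented curve, computes the Stratonovich integral of any continuous semimartingale against any other. Earlier pathwise constructions \cite{bichteler,follmer,karandikar} depend on a choice of subdivisions. To our knowledge, the validity of \eqref{eq:strato} for all $s$ and $t$ at once is new even for Brownian motion.

The second result describes the divergence that the principal value removes. Let $a_t$ be the density of the matrix-valued measure $\mathrm d\langle X\rangle_t$ with respect to its trace, and set
\[
\fa(\mathrm dt)=\sqrt{\det a_t}\;\mathrm d\tr\langle X\rangle_t .
\]
For standard Brownian motion, $\fa(\mathrm dt)=\mathrm dt$. We write $C(\ell,\sigma)$ for the Cauchy law with characteristic function $e^{i\ell\xi-\sigma|\xi|}$, where $\sigma\ge0$.

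\begin{theoremi}\label{th:tails}
Let $X$ be as above. Almost surely, the following holds for all $s<t$ and all smooth $f\ge0$.
\begin{enumerate}
\item For either sign,
\[
\lim_{N\to\infty}N\int_{\{\pm\theta_{s,t}\ge N\}}f(z)\dd z=\frac1{2\pi}\int_s^tf(X_r)\,\fa(\mathrm dr).
\]
\item Keep the path fixed, and let $\mathcal P_K$ be a Poisson process with intensity $Kf(z)\dd z$. As $K\to\infty$, the sum $\frac1K\sum_{z\in\mathcal P_K}\theta_{s,t}(z)$ converges in law to $C(\ell,\sigma)$. Here $\ell$ is the limit in Theorem~\ref{th:green} for $\mathrm d\eta=f\dd z$, and $\sigma=\frac12\int_s^tf(X_r)\,\fa(\mathrm dr)$.
\end{enumerate}
\end{theoremi}

We prove both theorems for a larger class, in which the drift only has finite $p$-variation for some $p<2$. It contains, for instance, the sum of a Brownian motion and an independent fractional Brownian motion with Hurst index above $\frac12$, which need not be a semimartingale.

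The proof uses no result about Brownian windings. We freeze the path and explore its Cauchy transform, from large scales to small ones, with an auxiliary Brownian motion. The resulting martingale is indexed by the scale, and the main discovery is that it is always nearly conformal. Several ingredients are classical. Heat extensions read along a space-time Brownian motion were used for the Beurling transform by Ba\~nuelos and M\'endez-Hern\'andez \cite{BM}, and we compare maximal functions as Burkholder, Gundy and Silverstein do \cite{BGS}. Getting a Cauchy law from a conformal martingale in a half-plane is the idea of Durrett's proof of Spitzer's theorem \cite{durrett}. The passage to principal values is modelled on the theory of conjugate functions of Titchmarsh, Davis and Aleksandrov \cite{titchmarsh,davis,aleksandrov}.

Section~\ref{sec:def} states a single limit theorem which contains the two above, and outlines its proof. Section~\ref{sec:prelim} gathers preliminary lemmas. Section~\ref{sec:conf} contains the main probabilistic estimate, and Section~\ref{sec:wind} turns it into information on the windings. In Section~\ref{sec:scale} we identify the scale parameter and conclude. Section~\ref{sec:disc} discusses some consequences and what remains open.

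\section{First definitions and main results}\label{sec:def}

\subsection{Windings of an It\^o--Young process}
We identify $\R^2$ with $\C$, and write $|E|$ for the Lebesgue measure of a set $E$. We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions.

An \emph{It\^o--Young process} is an adapted process $X=X_0+M+V$ from $[0,1]$ to $\C$, where $M_0=V_0=0$, $M$ is a continuous local martingale, and $V$ is continuous with finite $p$-variation for some $p\in[1,2)$. Continuous semimartingales are the case $p=1$. We write $\langle X\rangle$ for the $2\times2$ matrix of brackets of $(M^1,M^2)$, and define $\fa$ as above. Square brackets are complex bilinear, so that
\[
[M,\bar M]=\tr\langle X\rangle,\qquad [M,M]=\langle X\rangle^{11}-\langle X\rangle^{22}+2i\langle X\rangle^{12}.
\]
Each coordinate of $M$ is a time-changed Brownian motion, so $M$ has finite $p'$-variation for every $p'>2$. For a smooth $1$-form $\eta$ we can thus define
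\begin{equation}\label{eq:defstrato}
\int_s^t\eta\circ\mathrm dX=\sum_i\int_s^t\eta_i(X)\,(\mathrm dM^i+\mathrm dV^i)+\frac12\sum_{i,j}\int_s^t\partial_j\eta_i(X)\dd\langle X\rangle^{ij},
\end{equation}
with It\^o integrals against $M$ and Young integrals against $V$. Since $V$ has zero quadratic variation, Taylor's formula shows that \eqref{eq:defstrato} is the limit in probability of the integrals of $\eta$ along polygonal interpolations of $X$. In particular It\^o's formula holds, and \eqref{eq:defstrato} is covariant under linear maps.

We fix a version of \eqref{eq:defstrato} by means of a stochastic current, as in \cite{currents}. The map $x\mapsto\delta_x$ is bounded and continuous with values in the complex Sobolev space $H^{-2}(\R^2)$. Hence
\[
\mathcal I_t=\int_0^t\delta_{X_r}\dd M_r
\]
is a continuous $H^{-2}$-valued local martingale, and $\langle\mathcal I_t,\varphi\rangle=\int_0^t\varphi(X)\dd M$. Testing against countably many functions supported in rational discs, we see that almost surely $\supp\mathcal I_t\subset X([0,t])$ for all $t$. So $\mathcal I_t$ acts on every smooth function, and we get a version of \eqref{eq:defstrato} which is jointly continuous in $(s,t,\eta)$. By separability, It\^o's formula then holds for all $s,t$ and all smooth functions outside one null set.

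Let $\gamma_{s,t}$ be the loop $X_{|[s,t]}\cdot[X_t,X_s]$, and $\theta_{s,t}$ its winding function, set to $0$ on the loop. For smooth $f$, define
\[
\langle\Theta_{s,t},f\rangle=\int_s^t\eta\circ\mathrm dX+\int_{[X_t,X_s]}\eta,\qquad\text{where }\mathrm d\eta=f\dd x^1\wedge\mathrm dx^2 .
\]
By It\^o's formula this does not depend on the primitive $\eta$. It defines a real distribution $\Theta_{s,t}$ with compact support. Finally, for a measurable real function $\theta$ with compact support and $\alpha>0$, set
\[
\Psi_\alpha(\theta,f)=\frac1\alpha\int_{\R^2}\big(e^{i\alpha\theta(z)}-1\big)f(z)\dd z .
\]

\begin{theorem}\label{th:main}
Let $X$ be an It\^o--Young process. Almost surely, the range of $X$ has zero Lebesgue measure and, for all $0\le s<t\le1$ and all smooth real $f$,
\begin{equation}\label{eq:main}
\lim_{\alpha\downarrow0}\Psi_\alpha(\theta_{s,t},f)=i\langle\Theta_{s,t},f\rangle-\frac12\int_s^tf(X_r)\,\fa(\mathrm dr).
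\end{equation}
Moreover, Theorems \ref{th:green} and \ref{th:tails} hold for $X$.
\end{theorem}

\subsection{Strategy of the proof}
Until Section~\ref{sec:scale} we take $s=0$ and write $\gamma_t,\theta_t,\Theta_t$. Define two finite measures on the plane by
\[
\int\varphi\dd\mu_t=\int_0^t\varphi(X)\dd[M,\bar M],\qquad\int\varphi\dd\nu_t=\int_0^t\varphi(X)\dd[M,M].
\]
Then $|\nu_t|\le\mu_t$, and $\nu_t$ measures the anisotropy of $X$. The distribution $\zeta_t(z)=\int_0^t\frac{\mathrm dM_r}{X_r-z}$ satisfies
\begin{equation}\label{eq:identity}
\zeta_t=2\pi i\,\Theta_t-\frac\pi2\mu_t+R_t ,
\end{equation}
where $R_t$ is a singular integral of $\nu_t$ plus a locally integrable function.

We read the heat extension of $\zeta_t$ along an independent Brownian motion. This gives a complex martingale $Y$. If we neglect $R_t$, it stays in the left half-plane, because $\mu_t\ge0$, and it ends at $2\pi i\theta_t$. If $Y$ were conformal, optional stopping for $e^{\alpha Y}$ would give a limit of the form \eqref{eq:main}. We prove that $\sup|[Y,Y]|^{1/2}$ is integrable, which is a sufficient substitute. It follows that $\Psi_\alpha(\theta_t,f)$ is close to $i\langle\Theta_t,f\rangle-\frac14\int f\dd\mu_t$, with an error controlled by the mass of $|\nu_t|$ on the support of $f$.

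The quantity $\Psi_\alpha$ is invariant under linear maps of determinant $1$, whereas $\nu_t$ is not. A partition of unity, with a suitable linear map on each piece, therefore removes the error. The resulting scale parameter involves the covariance of $X$ averaged over all the visits to a point. A subadditivity argument shows that it agrees with the one in \eqref{eq:main}.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{The drift}
Since $p<2$, we can fix $p'>2$ and $q\in(1,2)$ such that $\vartheta=\frac1p+\frac1{p'}\big(\frac2q-1\big)>1$.

\begin{lemma}\label{le:young}
Let $x,v:[0,1]\to\C$ be continuous, with $p'$-variation and $p$-variation norms respectively at most $n$. Let $\kappa$ be $C^1$ on $\C\setminus\{0\}$, with $|\kappa(y)|\le|y|^{-1}$ and $\|D\kappa(y)\|\le3|y|^{-2}$. Then
\[
H_t=\int_0^t\kappa(x_r-\cdot)\dd v_r
\]
exists as a Young integral in $L^q+L^\infty$, and its norm is at most $C$. If $\kappa$ is smooth on $\C$, and $z$ is a random point with density at most $1$, then $\mathbb E\sup_t|H_t(z)|\le C$. The constant depends only on $n,p,p',q$.
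\end{lemma}

\begin{proof}
After a change of time, $x$ is $\frac1{p'}$-H\"older and $v$ is $\frac1p$-H\"older, with controlled constants. We have $\kappa\in L^q+L^\infty$. Splitting the plane at distance $2|y-y'|$ from $y$ gives
\[
\|\kappa(y-\cdot)-\kappa(y'-\cdot)\|_{L^q}\le C|y-y'|^{2/q-1}.
\]
By the Young--Lo\`eve inequality \cite{FV}, the integral exists and
\[
H_t-H_s=\kappa(x_s-\cdot)(v_t-v_s)+\rho_{s,t},\qquad\|\rho_{s,t}\|_{L^q}\le C|t-s|^\vartheta .
\]
This gives the first assertion.

If $\kappa$ is smooth, the Riemann sums also converge pointwise, and $H_t(z)$ is continuous in $t$. Let $\mathcal D_j$ be the set of dyadic intervals of length $2^{-j}$. Then $\sup_t|H_t|\le\sum_{j\ge0}\max_{[s,t]\in\mathcal D_j}|H_t-H_s|$. Fix $r\in(p,2)$. Since $\sup_y\mathbb E|y-z|^{-r}\le C$, the expectation of the $j$-th term at the point $z$ is at most
\[
\Big(C\sum_{[s,t]\in\mathcal D_j}|v_t-v_s|^r\Big)^{1/r}+\sum_{[s,t]\in\mathcal D_j}\|\rho_{s,t}\|_{L^q}\le C2^{j(\frac1r-\frac1p)}+C2^{j(1-\vartheta)} .
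\]
This is summable.
\end{proof}

\subsection{The Cauchy transform of the path}
Let $c(x)=1/x$, and let $b$ be the principal value of $1/x^2$. Then $\bar\partial c=\pi\delta_0$ and $\partial c=-b$. Define $\zeta_t$ by $\langle\zeta_t,f\rangle=\langle\mathcal I_t,c*f\rangle$, and set
\[
h_t=\int_0^tc(X_r-\cdot)\dd V_r+\int_{[X_t,X_0]}c(y-\cdot)\dd y,\qquad R_t=\tfrac12\,b*\nu_t-h_t .
\]
By Lemma~\ref{le:young}, $h_t\in L^q+L^\infty$.

\begin{lemma}\label{le:identity}
Almost surely, for all $t$, the identity \eqref{eq:identity} holds, and $\Theta_t$ coincides with the locally constant function $\theta_t$ on the complement of $\gamma_t$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$. The complex form $(c*f)(y)\dd y$ has exterior derivative $2\pi if\dd x^1\wedge\mathrm dx^2$. Its integral along $\gamma_t$ is therefore $2\pi i\langle\Theta_t,f\rangle$. By \eqref{eq:defstrato}, it is also
\[
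\langle\zeta_t,f\rangle+\langle h_t,f\rangle+\frac12\int\partial(c*f)\dd\nu_t+\frac12\int\bar\partial(c*f)\dd\mu_t .
\]
Since $b$ is even, this proves \eqref{eq:identity}.

Now fix $f$ and $t$. On the event that $\gamma_t$ avoids $\supp f$, all fine enough polygonal interpolations of $\gamma_t$ have winding function $\theta_t$ on $\supp f$. Green's formula for polygons gives $\langle\Theta_t,f\rangle=\int\theta_tf$ almost surely on this event. Apply this to all rational $t$, and to a countable family of functions which is dense in $C_c^\infty(D)$ for each rational disc $D$. For a given $f$, the set of $t$ for which $\gamma_t$ avoids $\supp f$ is open, and both sides are continuous on it. The equality thus extends to all $t$, and then to all $f$ supported off $\gamma_t$.
\end{proof}

\subsection{Maximal inequalities}
Let $\phi_u(x)=(2\pi u)^{-1}e^{-|x|^2/2u}$, and write $P_uT=\phi_u*T$ for a tempered distribution $T$. One computes
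\[
P_uc(x)=\frac{1-e^{-\varsigma}}{x},\qquad b_u(x):=P_ub(x)=\frac{1-(1+\varsigma)e^{-\varsigma}}{x^2},\qquad\varsigma=\frac{|x|^2}{2u}.
\]
The function $b_u$ is smooth and even, it vanishes only at $0$, and $b_u(x)=u^{-1}b_1(x/\sqrt u)$. In particular,
\begin{equation}\label{eq:kernels}
|b_u(x)|+\pi\phi_u(x)\asymp\frac1{u+|x|^2},\qquad|\nabla b_u(x)|\le\frac C{(\sqrt u+|x|)^3}.
\end{equation}

Let $\HL\nu$ be the Hardy--Littlewood maximal function of $|\nu|$. We use the following theorem of Calder\'on--Zygmund theory \cite[Chapter~I]{stein}, which passes from integrable functions to measures by mollification. Suppose that a kernel $K$ satisfies $|K(x)|\le|x|^{-2}$ and $|\nabla K(x)|\le|x|^{-3}$ for $x\ne0$, and $|\hat K|\le1$. Set $K^*\nu(z)=\sup_{r>0}|\int_{|z-y|>r}K(z-y)\,\nu(\mathrm dy)|$. Then, for every finite complex measure $\nu$ and every $k>0$,
\begin{equation}\label{eq:CZ}
\big|\{K^*\nu+\HL\nu\ge k\}\big|\le C\,|\nu|(\C)/k .
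\end{equation}
It applies to a multiple of $b$, and also to the following sums.

\begin{lemma}\label{le:wavelet}
Let $u_0>0$. Let $(\psi_u)_{u_0\le u\le1}$ be a continuous family of smooth functions with $\int\psi_u=0$ and $|\psi_u(x)|+\sqrt u\,|\nabla\psi_u(x)|\le u\,(\sqrt u+|x|)^{-4}$. Then, with a universal constant,
\[
\Big|\Big\{z:\sup_{u_0\le w\le1}\Big|\int_w^1\psi_u*\nu(z)\,\frac{\mathrm du}u\Big|\ge k\Big\}\Big|\le C\,|\nu|(\C)/k .
\]
\end{lemma}

\begin{proof}
Let $K_w=\int_w^1\psi_u\frac{\mathrm du}u$ and $K=K_{u_0}$. Integration in $u$ gives $|K|\le C|x|^{-2}$ and $|\nabla K|\le C|x|^{-3}$. The bound $|\hat\psi_u(\xi)|\le C\min(\sqrt u|\xi|,1/(\sqrt u|\xi|))$ gives $|\hat K|\le C$. Finally,
\[
|K_w(x)-K(x)\mathbf 1_{|x|>\sqrt w}|\le Cw(\sqrt w+|x|)^{-4},
\]
so the supremum is at most $K^*\nu+C\HL\nu$.
\end{proof}

On a second probability space, with law $\Pb$, let $(\beta_v)_{0\le v\le1}$ be a planar Brownian motion such that $\beta_0$ has density $\phi_1$. Then $\beta_v$ has density $\phi_{1+v}\le1$. To a tempered distribution $T$ we associate the local martingale
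\[
Y^T_v=P_{1-v}T(\beta_v),\quad 0\le v<1,\qquad\mathrm dY^T_v=\nabla P_{1-v}T(\beta_v)\cdot\mathrm d\beta_v .
\]
For a process $Y$ on $[0,1)$, we write $Y^*=\sup_{v<1}|Y_v|$.

\begin{lemma}\label{le:max}
Let $\nu$ be a finite complex measure, $h\in L^q+L^\infty$, and $R=\frac12b*\nu-h$.
\begin{enumerate}
\item For all $k>0$, $\Pb((Y^\nu)^*+(Y^R)^*\ge k)\le C/k$, where $C$ depends only on $q$ and on the norms of $\nu$ and $h$.
\item Let $f\in C_c^\infty$ with $0\le f\le1$, let $F=\supp f$ and $g=f/\phi_2$. Then, with a universal constant,
\[
\limsup_{k\to\infty}k\,\Eb\big[g(\beta_1)\,;\,(Y^R)^*>k\big]\le C|\nu|(F).
\]
\item $Y^R_0$ is bounded, and $\Eb\int_0^1|\nabla P_{1-v}R(\beta_v)|\dd v<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\NT T(z)=\sup\{|P_uT(x)|:0<u\le1,\ |x-z|^2\le u\}$ and $E_k=\{\NT T\ge k\}$. For $|x-z|^2\le u$,
\[
\big|b_u(x-y)-b(z-y)\mathbf 1_{|z-y|>\sqrt u}\big|\le C\sqrt u\,(\sqrt u+|z-y|)^{-3}.
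\]
Hence $\NT(b*\nu)\le b^*\nu+C\HL\nu$. Also $\NT\nu\le C\HL\nu$, and $\NT h\le C\HL h$, which lies in $L^q+L^\infty$. By \eqref{eq:CZ}, $|E_k|\le C/k$ for large $k$ when $T$ is $\nu$ or $R$.

Let $\sigma$ be the first time at which $|Y^T|$ exceeds $k$. On $\{\sigma<1\}$, the disc $D$ with centre $\beta_\sigma$ and radius $\sqrt{1-\sigma}$ lies in $E_k$. Given the past at time $\sigma$, we have $\beta_1\in D$ with probability $1-e^{-1/2}>\frac13$. So $\Pb(\sigma<1)\le3|E_k|$, which proves (1).

Take now $T=R$. For $u\le1$ we have $|P_uR|\le C_R/u$, so $1-\sigma\le C_R/k$. Since $g$ is Lipschitz, $P_{1-\sigma}g(\beta_\sigma)\le g(y)+C'k^{-1/2}$ for all $y\in D$, where $C'$ depends on $g$ and $R$. Therefore
\begin{align*}
\Eb[g(\beta_1);\sigma<1]&=\Eb[P_{1-\sigma}g(\beta_\sigma);\sigma<1]\\
&\le3\,\Eb\big[g(\beta_1)+C'k^{-1/2};\beta_1\in E_k\big]\le3|E_k\cap F|+O(k^{-3/2}).
\end{align*}
Let $O$ be an open neighbourhood of $F$. By \eqref{eq:kernels}, $\NT(b*\nu_{|O^c})$ is bounded on $F$. Besides, $|\{\NT h\ge k\}|=O(k^{-q})$. Hence $\limsup k|E_k\cap F|\le C|\nu|(O)$, and (2) follows by shrinking $O$.

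For (3), note that $P_1R$ is bounded. Moreover $\|\nabla b_u\|_{L^1}$ and $\|\nabla\phi_u\|_{L^1}$ are multiples of $u^{-1/2}$. As $\beta_{1-u}$ has density at most $1$, this gives $\Eb|\nabla P_uR(\beta_{1-u})|\le C_Ru^{-1/2}$.
\end{proof}

\section{Asymptotic conformality}\label{sec:conf}

For a fixed path of $X$, let $Y^t=Y^{\zeta_t}$, and let $A^t=[Y^t,Y^t]$ be its complex bracket under $\Pb$.

\begin{proposition}\label{prop:conf}
Almost surely, the range of $X$ has zero Lebesgue measure and, for all $t\in[0,1]$,
\[
\Eb\int_0^1|\nabla P_{1-v}\zeta_t(\beta_v)|\dd v<\infty\qquad\text{and}\qquad\Eb\sqrt{(A^t)^*}<\infty .
\]
\end{proposition}

The second bound expresses a cancellation. When $X$ is a Brownian motion it fails with $[Y^t,\bar Y^t]$ in place of $A^t$, since otherwise $\theta_t$ would be integrable.

\subsection{Setting}
The $p'$-variation of $M$ and the $p$-variation of $V$ on $[0,t]$ are continuous in $t$ \cite[Chapter~5]{FV}. By stopping, we may assume that these two norms, $|X|$ and $[M,\bar M]$ are bounded by a constant. In this section $C$ may depend on that constant, but never on $\omega$, on $t$, or on the integer $k$ introduced below.

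Let $\mathbf P=\mathbb P\otimes\Pb$. We write
\[
z=\beta_1,\qquad x_u=\beta_{1-u},\qquad W_u=x_u-z .
\]
The process $W$ is a standard Brownian motion. The law of $(z,W)$ is dominated by the product of the Lebesgue and Wiener measures, since it would be equal to this product if $\beta_0$ were distributed according to the Lebesgue measure. Define
\[
\kappa^1_u(y)=\pi\sqrt u\,\phi_u(y-x_u),\qquad\kappa^2_u(y)=\sqrt u\,b_u(y-x_u),\qquad\xi^i_u(t)=\langle\mathcal I_t,\kappa^i_u\rangle .
\]
For fixed $\beta$, the process $\xi^i_u(t)=\int_0^t\kappa^i_u(X)\dd M$ is a $\mathbb P$-martingale in $t$, and it is jointly continuous in $(u,t)$. Since $P_u\zeta_t(x)=\langle\mathcal I_t,P_uc(\cdot-x)\rangle$, we have
\[
\sqrt u\;\bar\partial P_u\zeta_t(x_u)=-\xi^1_u(t),\qquad\sqrt u\;\partial P_u\zeta_t(x_u)=\xi^2_u(t).
\]
Therefore, for $0<w\le1$,
\begin{equation}\label{eq:brackets}
\begin{aligned}
A^t_{1-w}&=-4\int_w^1\xi^1_u(t)\,\xi^2_u(t)\,\frac{\mathrm du}u,\\
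[Y^t,\bar Y^t]_{1-w}&=2\int_w^1\big(|\xi^1_u(t)|^2+|\xi^2_u(t)|^2\big)\frac{\mathrm du}u .
\end{aligned}
\end{equation}

The norms $\|\kappa^i_u\|_{L^2}$ do not depend on $u$, and $x_u$ has density at most $1$. By Doob's inequality, $\mathbf E\sup_t|\xi^i_u(t)|^2\le4\,\mathbf E\int|\kappa_u^i|^2\dd\mu_1\le C$. Thus $\mathbf E\sup_t|\nabla P_u\zeta_t(x_u)|\le Cu^{-1/2}$, which proves the first bound in Proposition~\ref{prop:conf}.

For a large integer $k$, set
\[
\eps=\tfrac1{100},\qquad\lambda=k^{1+\eps},\qquad J=k^3,\qquad u_j=e^{-j}.
\]
We call an event \emph{rare} if its $\mathbf P$-probability is at most $C/\lambda$. Let $\mathcal W$ be the event that
\[
|W_u|\le k^\eps\sqrt u\quad\text{for }u\in[u_J,1],\qquad|W_u|\le u_J^{1/4}\quad\text{for }u\le u_J .
\]
A union bound over the intervals $[u_{j+1},u_j]$ gives $\Pb(\mathcal W^c)\le CJe^{-k^{2\eps}/C}$, so $\mathcal W^c$ is rare. On $\mathcal W$, for $u\in[u_J,1]$, \eqref{eq:kernels} gives
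\begin{equation}\label{eq:compare}
C^{-1}k^{-2\eps}w_u\le|\kappa^1_u|+|\kappa^2_u|\le Ck^{2\eps}w_u,\qquad\text{where }w_u(y)=\frac{\sqrt u}{u+|y-z|^2}.
\end{equation}

\subsection{The diagonal term}
It\^o's formula in $t$ splits $\xi^1_u\xi^2_u$ into a martingale and the bracket $\int\kappa^1_u\kappa^2_u\dd\nu_t$. We first deal with the bracket. Set
\[
D(t)=\sup_{u_J\le w\le1}\Big|\int_w^1\Big(\int\kappa^1_u\kappa^2_u\dd\nu_t\Big)\frac{\mathrm du}u\Big| .
\]

\begin{lemma}\label{le:diag}
For every path of $X$ and every $t$, $\Pb(\mathcal W\cap\{D(t)>k^{4\eps}\lambda\})\le C/\lambda$.
\end{lemma}

\begin{proof}
The inner integral equals $\psi_u*\nu_t(z)$, with $\psi_u(x)=\pi u^{-1}(\phi_1b_1)\big((x+W_u)/\sqrt u\big)$. The function $\phi_1b_1$ is in the Schwartz class. Its integral is zero, because it is $\bar x^2$ times a radial function. For fixed $W$ satisfying $\mathcal W$, the family $\psi_u/(Ck^{4\eps})$ satisfies the assumptions of Lemma~\ref{le:wavelet}. Apply that lemma in the variable $z$, and integrate over $W$.
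\end{proof}

\subsection{The main estimate}

\begin{lemma}\label{le:core}
For $k$ large enough, there is a rare event $\mathcal B_k\supset\mathcal W^c$ outside which, for all $t\in[0,1]$,
\[
|X_t-z|>e^{-k^{5/2}}\qquad\text{and}\qquad(A^t)^*\le Ck^{7/4}+4D(t).
\]
\end{lemma}

\begin{proof}
We discard a fixed finite number of rare events, and $\mathcal B_k$ is their union. We will use the exponential inequality: for a real continuous local martingale $N$ started at $0$, and $\delta,x>0$,
\begin{equation}\label{eq:expo}
\mathbb P\big(\exists t:\ |N_t|\ge\delta[N,N]_t+x/\delta\big)\le2e^{-x}.
\end{equation}

\emph{Step 1. Bounds for a fixed path.} Outside a rare event, $\mathcal W$ holds and
\begin{equation}\label{eq:step1}
\HL\mu_1(z)\le\lambda,\qquad D(1)\le k^{4\eps}\lambda,\qquad[\re Y^1,\re Y^1]_1\le\lambda^2 .
\end{equation}
The first two bounds come from \eqref{eq:CZ} and Lemma~\ref{le:diag}. For the third, $\Theta_1$ is real, so \eqref{eq:identity} gives $\re Y^1=-\frac\pi2Y^{\mu_1}+\re Y^{R_1}$. By Lemma~\ref{le:max}(1), $S=(\re Y^1)^*$ satisfies $\Pb(S\ge r)\le C/r$ for all $r>0$. Stopping $\re Y^1$ when its modulus reaches $\lambda$, we get
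\[
\Pb\big([\re Y^1,\re Y^1]_1>\lambda^2\big)\le\Pb(S\ge\lambda)+\lambda^{-2}\,\Eb[\min(S,\lambda)^2]\le C/\lambda .
\]

In the remaining steps, martingale inequalities are applied under $\mathbb P$, for a fixed $\beta$ satisfying $\mathcal W$.

\emph{Step 2. Size of the $\xi^i_u$.} Let $m=500$ and
\[
\Xi=\Big(\sum_{i=1}^2\int_{u_J}^1\sup_t|\xi^i_u(t)|^m\,\frac{\mathrm du}u\Big)^{1/m}.
\]
We have $\int w_u^2\dd\mu_1\le C\HL\mu_1(z)$. So on $\{\HL\mu_1(z)\le\lambda\}$, \eqref{eq:compare} gives $[\xi^i_u,\bar\xi^i_u]_1\le Ck^{4\eps}\lambda$ for $u\in[u_J,1]$. Stop each $\xi^i_u$ when its bracket exceeds this value, apply the Burkholder--Davis--Gundy inequality, and integrate over $u$. This yields
\[
\mathbb E\big[\Xi^m;\HL\mu_1(z)\le\lambda\big]\le CJ(k^{4\eps}\lambda)^{m/2}.
\]
Since $Jk^{-\eps m}=k^{-2}$, Markov's inequality shows that outside a rare event,
\begin{equation}\label{eq:Xi}
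\Xi^2\le k^{6\eps}\lambda=k^{1+7\eps}.
\end{equation}

\emph{Step 3. Fluctuations of the products.} Set
\[
Q=\int\frac{\mu_1(\mathrm dy)}{u_J+|y-z|^2}<\infty .
\]
Let $(\xi,\xi')$ be one of the pairs $(\xi^1,\xi^2)$, $(\xi^1,\bar\xi^1)$, $(\xi^2,\bar\xi^2)$, and let $j\le J$. By It\^o's formula and the stochastic Fubini theorem,
\begin{equation}\label{eq:product}
\int_{u_j}^1\xi_u(t)\xi'_u(t)\,\frac{\mathrm du}u=N_t+\int_{u_j}^1[\xi_u,\xi'_u]_t\,\frac{\mathrm du}u ,
\end{equation}
where $N$ is a sum of two stochastic integrals against $M$ or $\bar M$. Let $m'$ be the conjugate exponent of $m$. By \eqref{eq:compare} and H\"older's inequality, their integrands at time $t$ are bounded by
\[
Ck^{2\eps}\,\Xi\,\Big(\int_{u_J}^1w_u(X_t)^{m'}\frac{\mathrm du}u\Big)^{1/m'}\le\frac{Ck^{2\eps}\,\Xi}{(u_J+|X_t-z|^2)^{1/2}} .
\]
The point is that this bound does not grow with the number of scales. With \eqref{eq:Xi}, it gives $[N,\bar N]_1\le Ck^{1+11\eps}Q$. Apply \eqref{eq:expo} to $\re N$ and $\im N$, with $\delta=k^{-3/2}$ and $x=k^\eps$, for the three pairs and all $j\le J$. Outside a rare event, all these martingales satisfy
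\begin{equation}\label{eq:Delta}
\sup_t|N_t|\le\Delta:=C\big(k^{-1/2+11\eps}Q+k^{3/2+\eps}\big).
\end{equation}
By \eqref{eq:brackets} and \eqref{eq:product}, $|A^t_{1-u_j}|\le4\Delta+4D(t)$. Between the times $1-u_j$ and $1-u_{j+1}$, the process $A^t$ varies by at most $4\Xi^2\le C\Delta$. Hence, for all $t$,
\begin{equation}\label{eq:Abound}
\sup_{v\le1-u_J}|A^t_v|\le C\Delta+4D(t).
\end{equation}

\emph{Step 4. The quantity $Q$ bounds itself.} We have
\[
\int_{u_J}^1w_u(y)^2\,\frac{\mathrm du}u=\frac1{u_J+|y-z|^2}-\frac1{1+|y-z|^2}.
\]
Use \eqref{eq:product} for the last two pairs, with $t=1$ and $j=J$, and the lower bound in \eqref{eq:compare}. We obtain
\[
[Y^1,\bar Y^1]_{1-u_J}\ge C^{-1}k^{-4\eps}\big(Q-\mu_1(\C)\big)-4\Delta .
\]
On the other hand, $[Y^1,\bar Y^1]=2[\re Y^1,\re Y^1]-\re A^1$. By \eqref{eq:step1} and \eqref{eq:Abound}, this is at most $C(\lambda^2+\Delta)$ at time $1-u_J$. Thus
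\[
Q\le Ck^{4\eps}(\lambda^2+\Delta)\le Ck^{2+6\eps}+Ck^{-1/2+15\eps}Q .
\]
For large $k$ the last term can be absorbed, and we find
\begin{equation}\label{eq:Q}
Q\le Ck^{2+6\eps},\qquad\Delta\le Ck^{3/2+17\eps}\le Ck^{7/4}.
\end{equation}

\emph{Step 5. Distance to the path.} Apply It\^o's formula to $\Phi(y)=\frac12\log(u_J+|y-z|^2)$. Both $|\nabla\Phi|^2$ and $\|D^2\Phi\|$ are bounded by $C(u_J+|y-z|^2)^{-1}$. So the second order term is at most $CQ$. By \eqref{eq:expo} with $\delta=1$ and $x=k$, the martingale term is at most $CQ+k$, uniformly in $t$, outside a rare event. The Young term is
\[
\re\int_0^t\kappa(X_r-z)\dd V_r,\qquad\kappa(y)=\frac{\bar y}{u_J+|y|^2}.
\]
By Lemma~\ref{le:young} and Markov's inequality under $\Pb$, it is at most $k^2$, uniformly in $t$, outside a rare event. Finally, $\Phi(X_0)\ge-k$ outside a rare event. With \eqref{eq:Q}, we get $\Phi(X_t)\ge-Ck^{2+6\eps}$ for all $t$. Since $u_J=e^{-k^3}$, it follows for large $k$ that
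\[
|X_t-z|>\rho:=e^{-k^{5/2}}\qquad\text{for all }t\in[0,1].
\]

\emph{Step 6. The smallest scales.} Let $\sigma$ be the first time at which $|X_t-z|\le\rho$. For $u\le u_J$ we have $|x_u-z|\le u_J^{1/4}\le\rho/2$, so that $|\kappa^i_u(y)|\le C\sqrt u\,\rho^{-2}$ when $|y-z|\ge\rho$. By Doob's inequality,
\[
\mathbb E\int_0^{u_J}\sup_{t\le\sigma\wedge1}|\xi^i_u(t)|^2\,\frac{\mathrm du}u\le Cu_J\rho^{-4}\le k^{-2}.
\]
Outside a rare event, these two integrals are at most $1$, and $\sigma=\infty$ by Step~5. By \eqref{eq:brackets}, each $A^t$ then varies by at most $4$ after time $1-u_J$. Together with \eqref{eq:Abound} and \eqref{eq:Q}, this proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:conf}]
Letting $k\to\infty$ in Lemma~\ref{le:core}, we see that $\mathbf P$-almost surely $z$ is not in the range of $X$. The point $z$ is independent of $X$ and has a positive density, so the range almost surely has measure zero.

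Since $\sum_k\mathbf P(\mathcal B_k)<\infty$, we have $\sum_k\Pb(\mathcal B_k)<\infty$ for almost every path. Fix such a path, and any $t$. For large $k$, Lemmas \ref{le:diag} and \ref{le:core} give
\[
\Pb\big((A^t)^*>k^2\big)\le\Pb(\mathcal B_k)+Ck^{-1-\eps}.
\]
This is summable in $k$, which means that $\sqrt{(A^t)^*}$ is integrable.
\end{proof}

\section{From conformality to windings}\label{sec:wind}

Fix a path for which Lemma~\ref{le:identity} and Proposition~\ref{prop:conf} hold, fix $t$, and drop $t$ from the notation. The only randomness left is that of $\beta$.

\begin{proposition}\label{prop:stab}
There is a universal constant $C$ such that, for every $f\in C_c^\infty$ with $0\le f\le1$ and support $F$,
\[
\limsup_{\alpha\downarrow0}\Big|\Psi_\alpha(\theta,f)-i\langle\Theta,f\rangle+\frac14\int f\dd\mu\Big|\le C\sqrt{|\nu|(F)\,\mu(F)} .
\]
\end{proposition}

\begin{proof}
Let $T=2\pi i\Theta-\frac\pi2\mu$, and set $Z=Y^T$, $U=Y^R$. Then $Y=Z+U$ and $\re Z\le0$. Almost surely $\beta_1$ is not on the loop. In that case $T$ is constant near $\beta_1$, by Lemma~\ref{le:identity}, and so
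\[
Z_v\longrightarrow2\pi i\,\theta(\beta_1)\qquad\text{as }v\to1 .
\]
Let $g=f/\phi_2$ and $G_v=P_{1-v}g(\beta_v)$. This is a bounded martingale with $G_1=g(\beta_1)$. For a large real number $k$, put $\Gamma=e^{2\pi i\theta(\beta_1)/k}$ and
\[
\Lambda_k=k\,\Eb[G_1(\Gamma-1)]=2\pi\,\Psi_{2\pi/k}(\theta,f).
\]
We must compare $\Lambda_k$ with $\langle T,f\rangle$.

\emph{A bounded martingale.} Let $\tau$ be the first time at which $|U|\ge k$ or $|A|\ge k^2$, with $\tau=1$ if there is none. Define
\[
\mathcal E_v=\exp\Big(\frac{Y_v}k-\frac{A_v}{2k^2}\Big),\qquad H_v=k(\mathcal E_{v\wedge\tau}-1)-U_{v\wedge\tau}.
\]
Recall that $U_0$ is bounded. For large $k$, we have $|\mathcal E|\le e^{3/2}$ up to time $\tau$, because $\re Y\le|U|$. Moreover $k\dd\mathcal E=\mathcal E\dd Y$. So $H$ is a martingale bounded by $Ck$. It has a limit $H_1$, and
\[
\Eb[G_1H_1]=\Eb[G_0H_0]+\Eb\int_0^\tau\big(\mathcal E_v\dd[G,Y]_v-\mathrm d[G,U]_v\big).
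\]
The gradient of $P_ug$ is bounded uniformly in $u$. By Proposition~\ref{prop:conf} and Lemma~\ref{le:max}(3), the total variations of $[G,Y]$ and $[G,U]$ are therefore integrable. As $k\to\infty$, we have $\tau\to1$, $\mathcal E_v\to1$ for each $v<1$, and $H_0\to Z_0$ boundedly. By dominated convergence,
\[
\lim_{k\to\infty}\Eb[G_1H_1]=\Eb\big[G_0Z_0+[G,Z]_1\big]=\lim_{v\to1}\Eb[G_vZ_v].
\]
With $u=1-v$, the last expectation equals $\langle T,P_u(\phi_{2-u}P_ug)\rangle$, which tends to $\langle T,\phi_2g\rangle$. Thus
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\Eb[G_1H_1]=\langle T,f\rangle .
\end{equation}

\emph{The terminal value.} Let $\hat U=\min(U^*,k)$ and $\hat A=\min(A^*,k^2)$. We claim that
\begin{equation}\label{eq:pointwise}
|H_1-k(\Gamma-1)|\le|\Gamma-1|\,\hat U+C\,\frac{\hat U^2+\hat A}k .
\end{equation}
If $\tau<1$, the left-hand side is at most $Ck$, while $\hat U=k$ or $\hat A=k^2$. If $\tau=1$, set $\Gamma_v=e^{Z_v/k}$, so that $|\Gamma_v|\le1$ and $\Gamma_v\to\Gamma$. Then
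\begin{align*}
H_v-k(\Gamma_v-1)&=k\Gamma_v\big(e^{U_v/k-A_v/2k^2}-1\big)-U_v\\
&=(\Gamma_v-1)U_v+O\Big(\frac{|U_v|^2+|A_v|}k\Big),
\end{align*}
and we let $v\to1$. This proves \eqref{eq:pointwise}.

\emph{The error terms.} Since $\hat A/k\le\min(\sqrt{A^*},A^*/k)$, Proposition~\ref{prop:conf} gives $\Eb[G_1\hat A]/k\to0$. Next, set
\[
\delta_k=\frac1k\,\Eb[G_1\hat U^2]=\frac2k\int_0^kr\,\Eb[G_1;U^*>r]\dd r .
\]
By Lemma~\ref{le:max}(2), $\limsup\delta_k\le C|\nu|(F)$. Finally, set
\[
S_k=k\,\Eb[G_1|\Gamma-1|^2]=-2\re\Lambda_k .
\]
From \eqref{eq:limit}, \eqref{eq:pointwise} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:almost}
|\Lambda_k-\langle T,f\rangle|\le\sqrt{S_k\delta_k}+C\delta_k+o(1).
\end{equation}
Taking real parts, and using $\sqrt{S_k\delta_k}\le S_k/4+\delta_k$, we get $S_k\le2\pi\mu(F)+C\delta_k+o(1)$. Since $|\nu|\le\mu$, it follows that $\limsup S_k\le C\mu(F)$. Insert this in \eqref{eq:almost} and divide by $2\pi$.
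\end{proof}

\section{Computation of the scale parameter}\label{sec:scale}

\subsection{Local changes of coordinates}
Let $\mathbf m_{s,t}$ be the image under $X$ of the matrix-valued measure $\mathrm d\langle X\rangle$ on $[s,t]$. Let $\bar a$ be its density with respect to its trace, and define
\[
\fs_{s,t}=\sqrt{\det\bar a}\;\tr\mathbf m_{s,t}.
\]
For every non-negative symmetric matrix $a$,
\begin{equation}\label{eq:inf}
2\sqrt{\det a}=\inf_{L\in SL_2(\mathbb Q)}\tr(LaL^{\mathsf T}).
\end{equation}
This follows by diagonalising $a$, since $SL_2(\mathbb Q)$ is dense in $SL_2(\R)$.

\begin{lemma}\label{le:spatial}
Almost surely, for all rational $s$, all $t>s$ and all smooth real $f$,
\[
\lim_{\alpha\downarrow0}\Psi_\alpha(\theta_{s,t},f)=i\langle\Theta_{s,t},f\rangle-\frac12\int f\dd\fs_{s,t}.
\]
\end{lemma}

\begin{proof}
Almost surely, Proposition~\ref{prop:stab} applies to each of the countably many processes $LX_{|[s,1]}$, with $s$ rational and $L\in SL_2(\mathbb Q)$. Fix such a path, as well as $s$ and $t$. We drop the indices and write $\mu=\tr\mathbf m$.

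Replacing $X$ by $LX$ transports $\theta$, $\Theta$ and the Lebesgue measure by $L$. Read in the original coordinates, the measures $\mu$ and $|\nu|$ associated with $LX$ are
\[
\mu^L=\tr(L\bar aL^{\mathsf T})\,\mu,\qquad|\nu^L|=\big(\tr(L\bar aL^{\mathsf T})^2-4\det\bar a\big)^{1/2}\mu .
\]
Let $\varrho^L=\mu^L-2\fs$, so that $0\le\varrho^L\le\mu^L$. By the Cauchy--Schwarz inequality, $|\nu^L|(F)^2\le2\varrho^L(F)\mu^L(F)$. Set
\[
\mathrm{Err}(f)=\limsup_{\alpha\downarrow0}\Big|\Psi_\alpha(\theta,f)-i\langle\Theta,f\rangle+\frac12\int f\dd\fs\Big| .
\]
For $f\in C_c^\infty$ with $0\le f\le1$ and support $F$, Proposition~\ref{prop:stab} gives, for every $L$,
\begin{equation}\label{eq:err}
\mathrm{Err}(f)\le C\,\varrho^L(F)^{1/4}\mu^L(F)^{3/4}.
\end{equation}

Fix such an $f$, and $\delta\in(0,1)$. By \eqref{eq:inf} and inner regularity, there are disjoint compact sets $K_1,\dots,K_n$ and matrices $L_1,\dots,L_n\in SL_2(\mathbb Q)$ such that
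\[
\mu\Big(\C\setminus\bigcup_jK_j\Big)\le\delta,\qquad\tr(L_j\bar aL_j^{\mathsf T})\le2\sqrt{\det\bar a}+\delta\quad\text{on }K_j .
\]
Choose disjoint open sets $O_j\supset K_j$ with $\mu^{L_j}(O_j\setminus K_j)\le\delta/n$. Choose smooth functions $\chi_j$ with values in $[0,1]$, supported in $O_j$ and equal to $1$ near $K_j$. Set $f_j=f\chi_j$ for $j\ge1$, $f_0=f-\sum_{j\ge1}f_j$, $L_0=\mathrm{Id}$ and $F_j=\supp f_j$. The set $F_0$ does not meet any $K_j$, and $2\sqrt{\det\bar a}\le1$. Hence
\[
\sum_{j=0}^n\varrho^{L_j}(F_j)\le\delta\,(\mu(\C)+2),\qquad\sum_{j=0}^n\mu^{L_j}(F_j)\le2\mu(\C)+2 .
\]
The functional $\mathrm{Err}$ is subadditive. By \eqref{eq:err} and H\"older's inequality, $\mathrm{Err}(f)\le C\delta^{1/4}(\mu(\C)+2)$. Thus $\mathrm{Err}(f)=0$. The result extends to every smooth real $f$ by linearity, since $\theta$, $\Theta$ and $\fs$ have compact support.
\end{proof}

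\subsection{Tails and principal values}
We now translate the convergence of $\Psi_\alpha$.

\begin{lemma}\label{le:tauber}
Let $\theta$ be a measurable real function with compact support, and let $f\ge0$ be smooth. Suppose that $\Psi_\alpha(\theta,f)\to i\ell-\sigma$ as $\alpha\downarrow0$, with $\ell,\sigma$ real. Let $\mathcal P_K$ be a Poisson process with intensity $Kf\dd z$. Then, as $K\to\infty$, the sum $\frac1K\sum_{z\in\mathcal P_K}\theta(z)$ converges in law to $C(\ell,\sigma)$, and
\[
K\int_{\{\pm\theta\ge K\}}f\dd z\longrightarrow\frac\sigma\pi,\qquad\int(\theta)_Kf\dd z\longrightarrow\ell .
\]
\end{lemma}

\begin{proof}
The sum is a compound Poisson variable. Its L\'evy measure $\Pi_K$ is the image of $Kf\dd z$ under $\theta/K$, restricted to $\R\setminus\{0\}$. Its characteristic function at $\xi>0$ is $\exp(\xi\Psi_{\xi/K}(\theta,f))$, which gives the convergence in law.

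Relative to the truncation function $x\mapsto(x)_1$, the drift of the sum is $\int(x)_1\,\Pi_K(\mathrm dx)=\int(\theta)_Kf\dd z$. The limit law has drift $\ell$ and L\'evy measure $\frac\sigma\pi x^{-2}\mathrm dx$. When infinitely divisible laws converge, their drifts relative to a continuous truncation function converge, and their L\'evy measures converge against bounded continuous functions vanishing near $0$ \cite[Theorem~8.7]{sato}. The limiting L\'evy measure has no atom at $\pm1$, so the remaining assertions follow.
\end{proof}

\subsection{From space to time}
The measure $\fs_{s,t}$ averages the covariance over all the visits to a point before taking the determinant. By concavity, this could increase the result. The additivity of windings shows that it does not.

\begin{lemma}\label{le:temporal}
Almost surely, for all rational $s$ and all $t>s$, the measure $\fs_{s,t}$ is the image under $X$ of the restriction of $\fa$ to $[s,t]$.
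\end{lemma}

\begin{proof}
Call this image $\fs'$. Applying \eqref{eq:inf} to $a_r$, we get $\tr(L\mathbf m_{s,t}L^{\mathsf T})\ge2\fs'$ for every $L$. Applying it to $\bar a$, we deduce that $\fs_{s,t}\ge\fs'$. It remains to prove that $\fs_{s,t}(\C)\le\fa([s,t])$.

Lemmas \ref{le:spatial} and \ref{le:tauber}, with $f=1$, give
\[
\int\min(|\theta_{s,t}|,N)\dd z=\sum_{j=1}^N\big|\{|\theta_{s,t}|\ge j\}\big|=\Big(\frac{\fs_{s,t}(\C)}\pi+o(1)\Big)\log N .
\]
Let $s=t_0<\dots<t_n=t$, with $t_0,\dots,t_{n-1}$ rational. The difference $\theta_{s,t}-\sum_i\theta_{t_{i-1},t_i}$ is almost everywhere the winding function of a polygon, so it is integrable. The function $x\mapsto\min(|x|,N)$ is subadditive. Dividing by $\log N$, and then using \eqref{eq:inf}, we find
\[
\fs_{s,t}(\C)\le\sum_{i=1}^n\fs_{t_{i-1},t_i}(\C)\le\sum_{i=1}^n\sqrt{\det\big(\langle X\rangle_{t_i}-\langle X\rangle_{t_{i-1}}\big)} .
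\]
The last sum equals $\int_s^t\sqrt{\det\tilde a}\dd\tr\langle X\rangle$, where $\tilde a$ is the average of $a$ on each interval of the subdivision, with respect to $\mathrm d\tr\langle X\rangle$. Along nested subdivisions with mesh tending to $0$, these averages converge to $a$ almost everywhere, and they are bounded. So the sum converges to $\fa([s,t])$.
\end{proof}

\subsection{Proof of the theorems}
The range of $X$ has measure zero by Proposition~\ref{prop:conf}. Lemmas \ref{le:spatial} and \ref{le:temporal} give \eqref{eq:main} for all rational $s$ and all $t>s$. Fix a path for which this holds. Let $s<t$ be arbitrary, with $s>0$, and let $f\ge0$ be smooth. We omit $f$ from the notation $\Psi_\alpha$.

For two measurable real functions $\theta,\theta'$ with compact support,
\[
\Psi_\alpha(\theta+\theta')-\Psi_\alpha(\theta)-\Psi_\alpha(\theta')=\frac1\alpha\int(e^{i\alpha\theta}-1)(e^{i\alpha\theta'}-1)f\dd z .
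\]
Since $|e^{ix}-1|^2=-2\re(e^{ix}-1)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:add}
|\Psi_\alpha(\theta+\theta')-\Psi_\alpha(\theta)-\Psi_\alpha(\theta')|\le2\sqrt{\re\Psi_\alpha(\theta)\,\re\Psi_\alpha(\theta')} .
\end{equation}
Take a rational $r\in[0,s)$. There is a function $\mathsf t$, the winding function of a triangle, such that
\[
\theta_{s,t}=\theta_{r,t}-\theta_{r,s}+\mathsf t\quad\text{a.e.},\qquad\Theta_{s,t}=\Theta_{r,t}-\Theta_{r,s}+\mathsf t .
\]
As $\mathsf t$ is bounded, $\Psi_\alpha(\mathsf t)\to i\int\mathsf tf\dd z$. Also $\Psi_\alpha(-\theta_{r,s})$ is the complex conjugate of $\Psi_\alpha(\theta_{r,s})$. Let $m_1=\int_r^tf(X)\dd\fa$ and $m_2=\int_r^sf(X)\dd\fa$. Two applications of \eqref{eq:add} yield
\[
\limsup_{\alpha\downarrow0}\Big|\Psi_\alpha(\theta_{s,t})-i\langle\Theta_{s,t},f\rangle+\frac{m_1+m_2}2\Big|\le\sqrt{m_1m_2}.
\]
The measure $\fa$ has no atoms, so letting $r\uparrow s$ proves \eqref{eq:main} for $f\ge0$.

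Lemma~\ref{le:tauber} now gives Theorem~\ref{th:tails}, and Theorem~\ref{th:green} when $\mathrm d\eta\ge0$. Every smooth real $f$ is a difference of two smooth non-negative functions, for instance $(1+f^2+f)-(1+f^2)$. So \eqref{eq:main} and Theorem~\ref{th:green} follow in general by linearity. This completes the proof of Theorem~\ref{th:main}.\qed

\section{Further discussion}\label{sec:disc}

For a continuous planar curve $\gamma$ whose range has measure zero, close it by a segment and set $\mathcal A(\gamma)=\lim_N\int(\theta_\gamma)_N\dd z$ whenever the limit exists. Let $X$ be a continuous semimartingale in $\R^d$. Apply Theorem~\ref{th:green} to each pair of coordinates. Outside one null set, the numbers $\mathcal A((X^i,X^j)_{|[s,t]})$ exist for all $s<t$ and equal the L\'evy areas. They therefore satisfy Chen's relation, and they define the Stratonovich rough path above $X$. The set of good pairs $(\omega,t)$ considered in \cite{LAWA} thus contains $\Omega_0\times[0,1]$, for an event $\Omega_0$ of probability one.

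Since $\mathcal A$ refers only to topology and area, it is invariant under maps to which no change of variable formula applies.

\begin{corollary}
Let $\varphi$ be a homeomorphism of the plane which preserves orientation and Lebesgue measure. Suppose that $X$ and $\varphi(X)$ are both It\^o--Young processes, possibly in different filtrations. Almost surely, for all $s<t$ with $X_s=X_t$, the loops $X_{|[s,t]}$ and $\varphi(X)_{|[s,t]}$ have the same L\'evy area and the same value of $\fa([s,t])$.
\end{corollary}

\begin{proof}
For a loop $\gamma$ we have $\theta_{\varphi\circ\gamma}\circ\varphi=\theta_\gamma$. The two winding functions thus have the same distribution under the Lebesgue measure. By Theorem~\ref{th:main}, this distribution determines both quantities.
\end{proof}

Our results have some limits. We obtain no rate of convergence, whereas \cite{LAWA} gives one for Brownian motion, and we use smooth forms where \cite{impurities} allows H\"older densities. We do not treat semimartingales with jumps, whose paths would first have to be completed by segments. Nor do we treat Gaussian processes at the critical regularity, such as a pair of independent fractional Brownian motions with distinct Hurst indices of sum $1$. Section~\ref{sec:wind} uses the path only through the decomposition of Lemma~\ref{le:identity} and the bounds of Proposition~\ref{prop:conf}. It would be interesting to know which other random curves have these two properties.

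\end{document}
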